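# A short proof of the Houston–Goucher–Johnston determinant formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houston, Goucher and Johnston wrote the $n\times n$ determinant as a sum of $B_n$ products of linear forms, where $B_n$ is the Bell number. We give a short, self-contained proof over any commutative ring. By linearity we may take row $i$ to be $e_i-e_{f(i)}$, where $e_0=0$. Both sides of the formula are then $1$ if the graph of $f$ is connected and $0$ otherwise. The only combinatorial identity used is $(k+1)\cdot k!=(k+1)!$.

## 1. The theorem and its known proofs

A *partial partition* of $[n]=\{1,\dots,n\}$ is a set $P$ of pairwise disjoint nonempty subsets of $[n]$, called parts. We allow $P=\varnothing$. Write $|P|$ for the number of parts and $U=U(P)$ for their union, and put

$$
\operatorname{sgn}(P)=\prod_{S\in P}(-1)^{|S|+1}=(-1)^{|U|+|P|}.
$$

**Theorem** (Houston, Goucher and Johnston [1, Theorem 1]). *For every $n\times n$ matrix $A=(a_{ij})$ over a commutative ring $R$,*

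$$
\det A=\sum_{P}\operatorname{sgn}(P)\,|P|!\,\prod_{i=1}^n L_i(P), \tag{1}
$$

*where $P$ runs over all partial partitions of $[n]$ and*

$$
L_i(P)=\begin{cases}
\displaystyle\sum_{j\in S\setminus\{i\}}a_{ij} & \text{if } i\in S\in P,\\[3ex]
\displaystyle a_{ii}+\sum_{j\in U}a_{ij} & \text{if } i\notin U.
\end{cases}
$$

A term vanishes if $P$ has a singleton part. The remaining $P$ correspond to the $B_n$ partitions of $[n]$, by making each element outside $U$ a singleton. So the determinant has tensor rank at most $B_n$ over every field. In characteristic $p>0$ the terms with $|P|\ge p$ vanish too, which leaves $2^n-n$ terms when $p=2$.

**Previous proofs.** There are two proofs in [1].

- The geometric proof [1, §4] constructs an axis-aligned polytope, shows that its lattice translates tile $\mathbb R^n$, and computes its volume by inclusion–exclusion.
- The combinatorial proof [1, §3] is much shorter, and is the simplest previous proof I know. It computes the coefficient of each monomial $\prod_i a_{i,f(i)}$. A sign-reversing involution handles the maps $f$ that are not permutations. Permutations are handled through their cycle decompositions and an identity for Stirling numbers.

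The later work I know of quotes the formula without reproving it. Ju, Choi and Kim [2] combine it with Glynn's formula to lower the rank bound to $B_n-2^{n-1}+n+1$ in characteristic zero. Ragel [3] shows that the bound $2^n-n$ is exact over $\mathbb F_2$.

**What is new.** We prove (1) in full by using a different basis for each row. In these bases the identity becomes a test for connectivity. The proof needs no involution, cycle decomposition, signs of permutations or Stirling numbers. It assumes only the elementary row and column properties of the determinant.

The choice of basis comes from a standard proof of Tutte's matrix-tree theorem [4] (see, for example, [5]). The final cancellation is the classical one for the Möbius function of the partition lattice [6]. Neither result is assumed. The new observation is that this basis turns each factor $L_i(P)$, up to sign, into the indicator that one edge does not leave a part of $P$.

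## 2. The proof

Let $e_1,\dots,e_n$ be the standard basis of $R^n$, and put $e_0=0$. Write $\mathbf 1[X]$ for $1$ if $X$ holds and $0$ otherwise.

Both sides of (1) are linear in each row of $A$. For each $i$, the vectors $e_i-e_j$ with $0\le j\le n$ and $j\ne i$ span $R^n$. So we may assume that

$$
\text{row } i \text{ of } A \text{ is } e_i-e_{f(i)},\qquad\text{where } f(i)\in\{0,\dots,n\}\setminus\{i\}.
$$

Let $G$ be the graph on $\{0,\dots,n\}$ with edges $\{i,f(i)\}$ for $i\in[n]$. Call $P$ *closed* if no edge has exactly one end in a part of $P$, that is, if every part is a union of components of $G$. Substituting the rows gives

$$
L_i(P)=\begin{cases}
-\mathbf 1[f(i)\in S] & \text{if } i\in S\in P,\\
\phantom{-}\mathbf 1[f(i)\notin U] & \text{if } i\notin U.
\end{cases} \tag{2}
$$

Thus $\prod_i L_i(P)$ is $(-1)^{|U|}$ if $P$ is closed and $0$ otherwise, and (1) becomes

$$
\det A=\sum_{P\text{ closed}}(-1)^{|P|}\,|P|!. \tag{3}
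$$

**If $G$ is connected, both sides of (3) are $1$.** No part contains $0$, so only $P=\varnothing$ is closed. Iterating $f$ takes every vertex to $0$, since this property passes in both directions along each edge. Order the rows and columns by the number of steps needed. Then $A$ is triangular with ones on the diagonal.

**If $G$ is disconnected, both sides of (3) are $0$.** Let $C$ be a component not containing $0$. Since $i\in C$ exactly when $f(i)\in C$, the columns indexed by $C$ sum to zero. Hence $\det A=0$.

Each closed $P$ arises from a unique closed $Q$ whose parts avoid $C$: we leave $Q$ unchanged, add $C$ to one of its parts, or make $C$ a new part. If $Q$ has $k$ parts, this gives $k+1$ choices of $P$ with $k$ parts and one with $k+1$ parts. Together they contribute

$$
(k+1)(-1)^k\,k!+(-1)^{k+1}(k+1)!=0. \qquad\blacksquare
$$

## 3. Comparison with the combinatorial proof in [1]

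Both proofs check a multilinear identity on a spanning set of rows. They differ in what remains to be checked.

| | Proof in [1, §3] | Proof above |
|---|---|---|
| Row $i$ | $e_{f(i)}$ | $e_i-e_{f(i)}$ |
| Value of the determinant | $0$ or $\operatorname{sgn}(f)$ | $0$ or $1$ |
| Surviving $P$ | two compatibility conditions, with fixed points treated specially | parts are unions of components |
| Value of a surviving term | depends on the number of parts and on their sizes | depends only on the number of parts |
| Sum when the determinant is zero | sign-reversing involution | $(k+1)\,k!=(k+1)!$ |
| Sum when the determinant is nonzero | the computation described below | a single term, equal to $1$ |

The last row is the main saving. For a permutation $f$, the proof in [1] splits $f$ into its $k$ nontrivial cycles and identifies the surviving $P$ with partitions of the set of these cycles. It relates $\operatorname{sgn}(P)$ to $\operatorname{sgn}(f)$ and counts the $P$ with $m$ parts by the Stirling number $S(k,m)$. It then quotes the identity

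$$
\sum_m S(k,m)\,x(x-1)\cdots(x-m+1)=x^k
$$

and sets $x=-1$. In our proof the nonzero case is a triangular matrix and a sum with one term. So one cancellation argument replaces two, and it is proved on the spot.

## 4. What the proof explains

Nothing in this section is needed for the proof.

### The coefficients are forced

**Proposition.** *Over any field, the $B_n$ polynomials $T_P=\prod_i L_i(P)$, for $P$ without singleton parts, are linearly independent. Hence (1) is the only expression of the determinant as a linear combination of them.*

*Proof.* Suppose that $\sum_P c_PT_P=0$ with some $c_P\neq0$. Choose $Q$ with $c_Q\ne0$ and as few parts as possible. Let $f$ permute each part of $Q$ in a single cycle and send every other element of $[n]$ to $0$. Since $Q$ has no singleton parts, $f(i)\ne i$ for all $i$.

The components of $G$ not containing $0$ are exactly the parts of $Q$. So $Q$ is closed, and every other closed $P$ has fewer parts and therefore has $c_P=0$. By (2), evaluating the relation at the matrix with rows $e_i-e_{f(i)}$ gives $\pm c_Q=0$, a contradiction. $\blacksquare$

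### The formula is a form of the matrix-tree theorem

For an arbitrary $A$, put $w_{ij}=-a_{ij}$ for distinct $i,j\in[n]$, and put $w_{i0}=\sum_{j=1}^n a_{ij}$. Then row $i$ of $A$ is $\sum_{j\ne i}w_{ij}(e_i-e_j)$, where $j$ ranges over $\{0,\dots,n\}$. The two determinant evaluations in Section 2 therefore give

$$
\det A=\sum_{f:\ G\text{ connected}}\ \prod_{i=1}^n w_{i,f(i)}. \tag{4}
$$

This is Tutte's matrix-tree theorem for spanning trees directed towards $0$.

Now add to $P$ the block $\{0\}\cup([n]\setminus U)$. This is a bijection from partial partitions of $[n]$ to partitions $\pi$ of $\{0,\dots,n\}$. Let $\pi(i)$ be the block containing $i$. The sum $\sum_{j\in\pi(i)\setminus\{i\}}w_{ij}$ equals $-L_i(P)$ for $i\in U$ and $L_i(P)$ for $i\notin U$. So the two cases in (1) merge, and the formula reads

$$
\det A=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\ \prod_{i=1}^n\ \sum_{j\in\pi(i)\setminus\{i\}}w_{ij}. \tag{5}
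$$

The product in (5) is the total weight of the maps $f$ whose edges stay inside the blocks of $\pi$. Its coefficient is the Möbius function $\mu(\pi,\hat 1)$ of the partition lattice. Thus the Houston–Goucher–Johnston formula is (4), with the connectivity condition expressed by Möbius inversion. Dong, Ge and Ouyang [7] obtained a related recurrence for spanning trees by splitting off the component of the root.
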